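\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qc}{\mathsf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\vol}{vol}

\title{The Query Complexity of the Largest Root\\ of a Black Box Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many evaluations of a monic polynomial of degree $n$, with all roots
in $[-1,1]$, are needed to find its largest root to within $\e$. Let $L=\ln(1/\e)$.
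Louis and Vempala showed that $O(L\log n)$ evaluations suffice, and interpolation uses $n$.
We prove that the answer is $\Theta(L\log(2n/L))$ for $L\le n$ and $\Theta(n)$ for $L\ge n$,
for both deterministic and randomized algorithms. The upper bound is attained by a Newton-type
iteration that adapts its order to the roots, and whose query points have only
$\log_2(1/\e)+O(\log n)$ bits.

We also find the leading constant. When $L$ and $n/L$ both tend to infinity, the
deterministic query complexity is
\[ \Big(\frac1{\pi^2}+o(1)\Big)\,L\,\ln\frac nL . \]
When $L/n$ tends to infinity it is $(1-o(1))n$.
\end{abstract}

\section{Introduction}

Let $f(x)=\prod_{i=1}^n(x-\lambda_i)$ with $1\ge\lambda_1\ge\dots\ge\lambda_n\ge-1$, and suppose
that we can learn about $f$ only by evaluating it. Newton's method, started to the right of the
roots, comes within $\e$ of $\lambda_1$ after $O(n\log(1/\e))$ steps. Louis and Vempala \cite{LV16}
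replaced the Newton step by a ratio of consecutive power sums
\[ g_j(x):=\sum_{i=1}^n\frac1{(x-\lambda_i)^j} \]
of order about $\log n$. Their main theorem is that $O(\log n\log(1/\e))$ evaluations suffice, at
points having $O(\log n\log(n/\e))$ bits.

This leaves open whether the two logarithms must be multiplied, or whether something like their sum
is possible. We show that the complexity is a product, with $\log n$ replaced by the logarithm of the
average number of roots per scale, and we compute the constant in front of it.

\paragraph{Computational Model.}
An algorithm is given $n$ and $\e\in(0,1/2]$. It adaptively chooses points $x\in\R$, receives the
exact values $f(x)$, and must output a number in $[\lambda_1,\lambda_1+\e]$. The roots are arbitrary
real numbers in $[-1,1]$. We write $\Qc(n,\e)$ for the least worst-case number of queries of a
deterministic algorithm. We write $\Qc_p(n,\e)$ for the least worst-case expected number of queries
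of a randomized algorithm that is correct with probability at least $p$ on every input. Algorithms are
Borel measurable and otherwise unrestricted. Throughout,
\[ L:=\ln(1/\e),\qquad m:=n/L . \]
Interpolation gives $\Qc(n,\e)\le n$.

\paragraph{Matrix Eigenvalues.}
Every such $f$ is the characteristic polynomial of a symmetric matrix $A$ with $\|A\|\le1$. So $\Qc$ is
also the number of determinants $\det(xI-A)$ needed to find the top eigenvalue, if $A$ is accessed in
no other way. Algorithms that use the entries of $A$ are not subject to our lower bounds (see
\cite{BGKS23,Sha24}), and we claim no new bit complexity bound for that problem.

\subsection{Our results}

Our first algorithm improves both the number of queries and their precision in the theorem of \cite{LV16}.

\begin{theorem}\label{thm:upper}
For $n\ge2$, there is a deterministic algorithm that outputs a rational number in
$[\lambda_1,\lambda_1+\e]$ using $O(L\log(2+n/L))$ queries. Each query point has
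$\log_2(1/\e)+O(\log n)$ bits. The algorithm needs each answer only to relative error
$2^{-O(\log^2n)}$, and its other work is polynomial in $L$ and $\log n$.
\end{theorem}

Together with interpolation, this is optimal for all values of the parameters.

\begin{theorem}\label{thm:tight}
For all $n\ge1$ and $\e\in(0,1/2]$, with $\ell=\min\{n,L\}$, both $\Qc(n,\e)$ and $\Qc_{2/3}(n,\e)$ are
$\Theta\big(\ell\log(2n/\ell)\big)$.
\end{theorem}

Thus the query count of \cite{LV16} has the optimal order exactly when $L\le n^{1-\Omega(1)}$. At
$L=n/\log n$, for example, their algorithm and interpolation both give $O(n)$, while the truth is
$\Theta(n\log\log n/\log n)$. A second algorithm attains the optimal leading constant.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] If $L\to\infty$ and $n/L\to\infty$, then for every fixed $p\in(0,1]$,
\[ \Qc(n,\e)=\frac{1+o(1)}{\pi^2}\,L\ln\frac nL,\qquad \Qc_p(n,\e)=\frac{p+o(1)}{\pi^2}\,L\ln\frac nL . \]
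\item[(b)] For all $n$ and $\e$, $\ n\big(1-100e^{-L/(6n)}\big)<\Qc(n,\e)\le n$. In particular,
$\Qc(n,\e)=n$ when $L\ge6n\ln(100n)$.
\end{enumerate}
\end{theorem}

By (a), randomization gains nothing to first order beyond the option of giving up with probability
$1-p$. The algorithm for (a) queries very closely spaced points, and we bound only its number of
queries. We do not determine the leading constant when $L$ stays bounded or when $L=\Theta(n)$.

\subsection{Related work}

We take from \cite{LV16} the use of the ratio $g_K/g_{K+1}$ to estimate $x-\lambda_1$, and the
computation of power sums by finite differences. Their bound is the best previous one we know for
this problem, apart from interpolation. We know of no previous lower bound on the number of adaptive queries.

\paragraph{Black box polynomials.}
Pan \cite{Pan18,Pan23} gave black box algorithms for all complex roots in a region. Their number of
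evaluations grows polynomially with the number of roots in or near the region, which in our problem
can be $n$. The lower bounds in those papers concern precision and bit operations.

\paragraph{Leading coefficients.}
Anari, Oveis Gharan, Saberi and Srivastava \cite{AOSS18} proved nearly matching upper and lower bounds
for approximating $\lambda_1$ from the top $k$ coefficients of $f$. Their algorithm sums a Chebyshev
polynomial over the roots, and the test in Section~\ref{sec:sharp} is a rational analogue of this. Their
lower bounds concern a fixed set of measurements, so they do not apply to an algorithm that moves its
queries toward $\lambda_1$.

\paragraph{Rational approximation.}
The constant $\pi^2$ is the one in Zolotarev's problem of finding a rational function that is small on one
interval and large on another; see \cite{BT17}. Geometrically spaced nodes for such problems go back to
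Newman \cite{New64}. Our lower bound uses the classical Hermite--Biehler construction of real rooted
polynomials and the associated interpolation formula \cite{Lev96}. We prove what we need from these theories.

\subsection{Preliminaries}

\begin{assumption}
The roots lie in $[-1,1]$. If they lie in $[-\gamma,\gamma]$, we pass to $\gamma^{-n}f(\gamma x)$, and all
our results hold with $\e/\gamma$ in place of $\e$.
\end{assumption}

\paragraph{Notation.}
Let $d_i:=\lambda_1-\lambda_i$. We will use the even function
\[ G(v):=\ln\coth\frac{|v|}2=2\sum_{j\text{ odd}}\frac{e^{-j|v|}}j,\qquad \int_\R G(v)\,dv=\frac{\pi^2}2 . \]
It decreases in $|v|$, and $(a+b)/|a-b|=e^{G(\ln a-\ln b)}$ for distinct $a,b>0$.

\begin{lemma}\label{lem:diff}
Suppose that every root is at distance at least $\Delta$ from $x$, and $0<\eta\le\Delta/(2j)$. Then
\[ \tilde g_j:=\frac{-1}{(j-1)!\,\eta^j}\sum_{l=0}^j(-1)^{l}\binom jl\ln|f(x+l\eta)|
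\quad\text{satisfies}\quad \Delta^j\,|\tilde g_j-g_j(x)|\le2^{j+1}j^2n\,\frac\eta\Delta . \]
\end{lemma}
\begin{proof}
The $j$th derivative of $\ln|f|$ is $(-1)^{j-1}(j-1)!\,g_j$. By the mean value theorem for finite
differences, $\tilde g_j=g_j(\xi)$ for some $\xi\in[x,x+j\eta]$. On this interval
$|g_j'|=j|g_{j+1}|\le jn(2/\Delta)^{j+1}$.
\end{proof}

\begin{corollary}\label{cor:trace}
Let $\Phi$ be a real rational function, bounded at infinity, whose poles are $J$ real points with orders
adding up to $D$. With $D+J$ queries we can either find a pole that is a root of $f$, or compute
$\sum_i\Phi(\lambda_i)$ to any prescribed accuracy.
\end{corollary}
\begin{proof}
Query each pole $x$. If $f(x)\ne0$, every root is at distance at least $|f(x)|/(1+|x|)^{n-1}$ from $x$.
For a pole of order $q$, Lemma~\ref{lem:diff} then gives $g_1(x),\dots,g_q(x)$ to any accuracy from $q$
more queries. Now expand $\Phi$ in partial fractions.
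\end{proof}

\section{The basic iteration}\label{sec:basic}

We maintain an interval $[a,a+r]$ containing $\lambda_1$, where $r$ is a power of two, starting from
$[-1,1]$. Given this interval, put
\begin{equation}\label{eq:z}
x:=a+2r,\qquad z_i:=\frac r{x-\lambda_i},\qquad y_i:=1-\frac{z_i}{z_1}=\frac{d_i}{x-\lambda_1+d_i},\qquad
s_j:=\sum_iz_i^j=r^jg_j(x).
\end{equation}
Then $r\le x-\lambda_1\le2r$, so $1/2\le z_1\le1$ and $0<z_i\le z_1$. The ratio $s_{K+1}/s_K$ is the mean of
the $z_i$ with weights $z_i^K$, and hence a lower bound on $z_1$. We use a central moment with the same
weights to certify that this lower bound is accurate, and we raise the order only until the certificate appears.

\begin{algorithm}[Halving step]\label{alg:half}
{\bf Input:} $a,r$ with $\lambda_1\in[a,a+r]$. {\bf Output:} $a'$ with $\lambda_1\in[a',a'+r/2]$.

For $k=2,4,6,\dots$, with $K:=1000k$ and $\mu:=s_{K+1}/s_K$:
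\begin{enumerate}
\item Compute $c$ with $\mu-\frac1{2000n}\le c\le\mu$. If $c<1/4$, go on to the next $k$.
\item Let $\theta:=c^K20^{-k}$. Compute, to within $\theta/4$,
\[ V:=\sum_iz_i^K(z_i-c)^k=\sum_{j=0}^k\binom kj(-c)^{k-j}s_{K+j}. \]
\item If the computed value is at most $\theta/2$, output $x-r/c$ rounded down to a multiple of $r/4$.
\end{enumerate}
\end{algorithm}

\paragraph{Discussion.}
Roots with $d_i\gg r$ have small weight, and roots with $d_i\ll r$ are close to the mean. So only roots
with $d_i$ comparable to $r$ can delay the certificate. We count them by
\[ W(r):=\sum_{i:\,d_i>0}\min\Big\{\frac{d_i}r,\frac r{d_i}\Big\}. \]
Since $y_i\le d_i/r$ and $1-y_i\le2r/d_i$, and by summing two geometric series for each root,
\begin{equation}\label{eq:W}
\sum_iy_i(1-y_i)\le2W(r),\qquad \sum_{j\in\mathbb Z}W(2^j)\le4n .
\end{equation}

\subsection{Analysis}

\begin{lemma}\label{lem:half}
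The output of Algorithm~\ref{alg:half} is correct, and the algorithm stops at the latest at the first even
$k\ge1+\ln(1+2000W(r))$.
\end{lemma}
\begin{proof}
If it stops, then $z_1^K(z_1-c)^k\le V\le c^K20^{-k}$. Since $c\le\mu\le z_1$, this gives $z_1-c\le1/20$, and so
$c\ge9/20$. Hence $\lambda_1-(x-r/c)=r(z_1-c)/(z_1c)$ lies in $[0,r/4]$, and the output is correct.

Now let $k\ge1+\ln(1+2000W(r))$ and $\chi_i:=1000y_i(1-y_i)^{1000}$. We have $\chi_i\le1/e$, and
$\sum_i\chi_i\le2000W(r)$ by \eqref{eq:W}. Therefore $\sum_i\chi_i^k\le1$. Define
$\|u\|:=(\sum_i(1-y_i)^K|u_i|^k)^{1/k}$ on $\R^n$, and identify scalars with constant vectors. Then
\[ \|z_1-z\|=\frac{z_1}{1000}\Big(\sum_i\chi_i^k\Big)^{1/k}\le\frac{z_1}{1000}. \]
Jensen's inequality gives $\|z_1-\mu\|\le\|z_1-z\|$, and $\|\mu-c\|\le1/2000\le z_1/1000$. The first
coordinate has weight $1$, so
\[ z_1-c\le\|z_1-c\|\le0.002z_1,\qquad \|z-c\|\le0.003z_1 . \]
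Thus $c\ge1/4$, and $V=z_1^K\|z-c\|^k\le c^K(0.003\cdot0.998^{-1000})^k\le c^K40^{-k}\le\theta/4$. So the test passes.
\end{proof}

\begin{lemma}\label{lem:amort}
Algorithm~\ref{alg:half} can be implemented with $O(\log(2+W(r)))$ queries, with the precision stated in
Theorem~\ref{thm:upper}. Any $B$ or fewer calls with distinct values of $r$ use $O(B\log(2+n/B))$ queries in total.
\end{lemma}
\begin{proof}
Since $W(r)\le n$, we always have $k=O(\log n)$. Also $2^{-K}\le s_K\le n$ and $\theta\ge4^{-K}20^{-k}$. So it
suffices to know the $s_j$ with $j\le1001k$ to additive error $n^{-O(1)}$. Lemma~\ref{lem:diff} with $\Delta=r$
provides this from the points $x+l\eta$, $0\le l\le1001k$, where $\eta=rn^{-O(1)}$ is a power of two that does not
depend on $k$. Queries are therefore reused as $k$ grows, and Lemma~\ref{lem:half} gives the first claim.
Errors in $\ln f$ are amplified by at most $(2r/\eta)^j=2^{O(\log^2n)}$. In the iteration started from $[-1,1]$,
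the number $a$ is always a multiple of $r/2$, so the query points are $O(1)$ in absolute value and are multiples of $\eta$.

For the last claim, pad the set of values of $r$ to exactly $B$ powers of two. By \eqref{eq:W} and concavity,
$\sum_r\log(2+W(r))\le B\log(2+4n/B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Algorithm~\ref{alg:half} until $r\le\e$, and output $a+r$. This takes $\lceil\log_2(2/\e)\rceil=O(L)$ calls,
so Lemma~\ref{lem:amort} gives the query bound. Each call does $\mathrm{poly}(\log n)$ operations on numbers
with $\mathrm{poly}(L,\log n)$ bits.
\end{proof}

\section{Accelerating the basic iteration}\label{sec:sharp}

To reach the constant $1/\pi^2$ we treat $S$ scales at once, for a large constant $S$. We first guess
$\lambda_1$ to within $2^{-S}r$ by one weighted mean. We then verify the guess by summing over the roots a rational
function that is bounded to the left of the guess and large to its right.

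\begin{lemma}\label{lem:filter}
For every $\delta>0$ there are $h>0$ and $S_0$ with the following property. For all $S\ge S_0$, $\rho>0$ and even
$q\ge2$, there is a real rational function $\Psi\ge0$ on $\R$, bounded at infinity, such that
\begin{enumerate}
\item $\Psi$ has at most $(1+\delta)(S\ln2)/h$ poles, all positive and of order $q$;
\item $\Psi\le4$ on $(-\infty,0]$, and $\Psi\ge\exp\big(\frac{\pi^2q}{(1+\delta)h}\big)$ on $[\rho/4,\,2^{S+2}\rho]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=1/N$. As $N\to\infty$, the Riemann sum $2h\sum_{j=1}^{N^2}G(jh/2)$ tends to $\pi^2$. Fix $N$ so that it is at
least $\pi^2/(1+\delta)$. Let $t_1,\dots,t_J$ be the integer powers of $e^h$ in $[e^{-N-1}\rho/4,\ e^{N+1}2^{S+2}\rho]$.
Then $J\le((S+4)\ln2+2N+2)/h+1$, which is within the stated bound for large $S$. Put
\[ B(w):=\prod_{j=1}^J\frac{\sqrt{t_j}-w}{\sqrt{t_j}+w},\qquad \Psi(w^2):=B(w)^q+B(w)^{-q}+2 . \]
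Since $B(-w)=1/B(w)$, this defines a rational function of $w^2$, with poles of order $q$ at the $t_j$. For $t\le0$ we
have $|B(\sqrt t)|=1$, so $\Psi(t)\in[0,4]$. For $t>0$,
\[ \Psi(t)\ge|B(\sqrt t)|^{-q}=\exp\Big(q\sum_jG\big(\tfrac12\ln(t/t_j)\big)\Big). \]
If $t\in[\rho/4,2^{S+2}\rho]$ and $j\le N^2$, then the $j$th nearest pole on each side of $t$ is within a factor
$e^{jh}$ of $t$. So the sum is at least $2\sum_{j\le N^2}G(jh/2)$.
\end{proof}

Fix $\delta\in(0,1/10)$. Take $h$ and $S_0$ from the lemma, and fix an integer $S\ge\max\{S_0,1/\delta\}$. We assume that
$L$ and $m$ are large in terms of $\delta$. Let $K:=\lceil\ln m\rceil$, and let $q$ be the least even integer that is at
least $(1+4\delta)(1+\delta)h\ln m/\pi^2$. Then $\Psi\ge m^{1+4\delta}$ on $[\rho/4,2^{S+2}\rho]$. We keep the notation \eqref{eq:z}.

\begin{algorithm}[Guess and verify]\label{alg:phase}
{\bf Input:} $a,r$ with $\lambda_1\in[a,a+r]$. {\bf Output:} $a'$ with $\lambda_1\in[a',a'+\rho]$, where $\rho:=2^{-S}r$.
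\begin{enumerate}
\item With $\mu:=s_{K+1}/s_K$, compute $c$ with $\mu-2^{-S-6}/n\le c\le\mu$. If $c<1/4$, go to step~3.
Otherwise let $b:=x-r/c$.
\item Let $z(t):=r/(x-t)$ and
\[ \Phi(t):=4^{S+4}\Big(\frac{z(t)}c\Big)^K\big(z(t)-c\big)^2\,\Psi\Big(t-b-\frac\rho4\Big). \]
Use Corollary~\ref{cor:trace} to estimate $\sum_i\Phi(\lambda_i)$ to within $1$. If no pole is a root and the
estimate is at most $m^{1+3\delta}$, output $b$ and stop.
\item Apply Algorithm~\ref{alg:half} $S$ times and output the result.
\end{enumerate}
\end{algorithm}

\paragraph{Discussion.}
The factors in front of $\Psi$ suppress the roots that belong to other scales, which is why the threshold involves $m$
and not $n$. Step~3 is expensive. We will see that it is rarely reached, because each bad guess forces a drop in a
monotone potential of total size $\ln n$.

\begin{theorem}\label{thm:analysis}
Repeating Algorithm~\ref{alg:phase} until $r\le\e$ finds $\lambda_1$ to within $\e$ with at most
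$(1+O(\delta))L\ln m/\pi^2$ queries. The implied constant is absolute.
\end{theorem}

\subsection{Analysis}

Let $\bar y:=1-\mu/z_1$, which is the mean of the $y_i$ with weights $(1-y_i)^K$. Say that a call is \emph{regular} if
$W(r)\le m^{1+\delta}$ and $\bar y\le2^{-S-6}$.

\begin{lemma}\label{lem:phase}
The output of Algorithm~\ref{alg:phase} is always correct, and a regular call stops at step~2.
\end{lemma}
\begin{proof}
When step~2 is reached we have $1/4\le c\le z_1$, and so
\begin{equation}\label{eq:guess}
0\le\lambda_1-b=\frac{r(z_1-c)}{z_1c}\le4r .
\end{equation}
All the terms $\Phi(\lambda_i)$ are nonnegative. If $\lambda_1\ge b+\rho/2$, then $z_1-c\ge2^{-S-4}$ and
$\lambda_1-b-\rho/4\in[\rho/4,2^{S+2}\rho]$. Hence $\Phi(\lambda_1)\ge m^{1+4\delta}$ and the test fails. This proves correctness.

In a regular call $z_1-c\le2^{-S-5}$, so $c\ge1/4$, and \eqref{eq:guess} gives $\lambda_1\le b+\rho/4$. Thus no pole is a
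root, and the factor $\Psi$ is at most $4$ at every root. The weighted mean minimizes the weighted sum of squares, so by \eqref{eq:W},
\[ \sum_iz_i^K(z_i-c)^2\le\sum_iz_i^K(z_i-z_1)^2+s_K(\mu-c)^2\le z_1^K\big(2W(r)+1\big). \]
Also $(z_1/c)^K\le(1+2^{-S})^K\le em^\delta$. Therefore
$\sum_i\Phi(\lambda_i)\le4^{S+5}em^\delta(2m^{1+\delta}+1)\le m^{1+3\delta}-1$, and the test passes.
\end{proof}

\begin{lemma}\label{lem:rare}
At most $4Lm^{-\delta}+2^{S+7}(1+\ln L)$ calls are not regular.
\end{lemma}
\begin{proof}
By \eqref{eq:W}, at most $4n/m^{1+\delta}=4Lm^{-\delta}$ calls have $W(r)>m^{1+\delta}$. For the other condition consider
\[ U(u):=\sum_i(1+d_i/u)^{-K},\qquad u>0 . \]
This function is nondecreasing and takes values in $[1,n]$. At $u=x-\lambda_1$, Jensen's inequality gives
\[ \frac{U(2u)}{U(u)}=\frac{\sum_i(1-y_i)^K(1-y_i/2)^{-K}}{\sum_i(1-y_i)^K}\ge e^{K\bar y/2}. \]
The intervals $[u,2u]\subseteq[r,4r]$ of different calls are disjoint. So the values of $\bar y$ over all calls add up to at
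most $2\ln n/K\le2(1+\ln L)$, and at most $2^{S+7}(1+\ln L)$ of them exceed $2^{-S-6}$.
\end{proof}

\paragraph{Putting it together.}
\begin{proof}[Proof of Theorem~\ref{thm:analysis}]
There are at most $(1+\delta)L/(S\ln2)$ calls. By Corollary~\ref{cor:trace}, steps 1 and 2 of a call use at most
\[ 2K+5+\frac{(1+\delta)S\ln2}h\,(q+1)\le(1+O(\delta))\,\frac{S\ln2\,\ln m}{\pi^2} \]
queries; here we used $S\ge1/\delta$. By Lemmas \ref{lem:phase} and \ref{lem:rare}, step~3 makes at most $\delta L$ calls to
Algorithm~\ref{alg:half} in total, once $L$ and $m$ are large. These have distinct values of $r$, so by
Lemma~\ref{lem:amort} they use $O(\delta L\log(2+m/\delta))=O(\delta L\ln m)$ queries.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The hard input has a power $P^M$ as a factor, where $M$ is nearly $m$ and the roots of $P$ are negative and spread
over all scales. We move one double root of the input across the origin, and compensate at the query points by
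changing $P$. Because of the power, the change needed at those points has relative size about $1/M$. Realizing it by
moving the roots of $P$ costs a factor $\exp(\sum G)$, with one term for each query. With fewer than $L\ln m/\pi^2$
queries, there is a scale at which this factor is much smaller than $M$.

Let $L':=\ln\frac{1+\e}{2\e}$, so that $\max\{L/2,\,L-\ln2\}\le L'\le L$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $m_0$ such that for $m\ge m_0$ and $p\in(0,1]$,
\[ \Qc_p(n,\e)+1\ge\Big(p-(1-p)\min\Big\{1,\frac1{L'}\Big\}-O\Big(\frac{\ln\ln m}{\ln m}\Big)\Big)\frac{L'\ln m}{\pi^2}. \]
\end{theorem}

Apart from $n,\e,L,m$ and $G$, the notation in this section is new. Implied constants are absolute.

\subsection{The hard instances}

Set
\[ \beta:=\lceil\ln m\rceil^2,\quad h:=\frac1{2\beta^2},\quad R:=\lceil L\ln m\rceil,\quad N:=\frac{2R}h,\quad
M:=2\Big\lfloor\frac n{4N}\Big\rfloor,\quad \tau:=\ln m-18\ln\ln m . \]
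Then $1/h=O(\ln^4m)$ and $M=\Omega(m/\ln^5m)$. The \emph{lattice} is the set $\{e^{lh}:-N<l\le N\}$. The \emph{candidates}
are the lattice points in
\[ \cC:=\{e^{-jh}:0\le j<L'/(2h)\},\qquad |\cC|\ge L'/(2h). \]
If $\omega\in\cC$ and $|j|h\le R$, then $\omega e^{jh}$ is a lattice point. With $\alpha$ ranging over the lattice, define
\[ A(w):=\prod_\alpha(w+\alpha),\qquad \Pi(w):=A(w)+A(-w),\qquad \vartheta(y):=\sum_\alpha\arctan\frac y\alpha . \]
For $y\ge0$ we have $\Pi(\ii y)=2|A(\ii y)|\cos\vartheta(y)$, and $\vartheta$ increases from $0$ to $N\pi$. So the $2N$ zeros of
$\Pi$ are $\pm\ii\kappa_1,\dots,\pm\ii\kappa_N$, where $\vartheta(\kappa_i)=(i-\frac12)\pi$. Put $p_i:=-\kappa_i^2$ and
$\mu_i:=1/\vartheta'(\kappa_i)>0$.

\begin{lemma}\label{lem:nodes}
Let $\omega\in\cC$.
\begin{enumerate}
\item[(a)] The numbers $\ln\kappa_i$ are at least $h$ apart, and $|\ln(\kappa_i/\omega)|\ge h/6$. In particular,
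$|\omega-\kappa_i|\ge\frac h7\max\{\omega,\kappa_i\}$.
\item[(b)] Every polynomial $U$ of degree less than $2N$ satisfies
\[ \frac{U(w)}{\Pi(w)}=\sum_{i=1}^N\ \sum_{\zeta=\pm\ii\kappa_i}\frac{\mu_i\,U(\zeta)}{2A(\zeta)(w-\zeta)} . \]
\item[(c)] $\sum_i\mu_i/(\omega^2+\kappa_i^2)=1/(2\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Comparing a unimodal sum with its integral,
\[ y\vartheta'(y)=\sum_\alpha\frac1{2\cosh\ln(y/\alpha)}\le\frac12+\frac\pi{2h}\le\frac2h . \]
This gives the spacing. In $\vartheta(\omega)$, the term $\alpha=\omega$ is $\pi/4$, and for $0<jh\le R$ the two terms
$\alpha=\omega e^{\pm jh}$ add up to $\pi/2$. Every other term $\alpha=\omega e^{jh}$ is within $e^{-|j|h}$ of $0$ or $\pi/2$, and
these errors total at most $2e^{-R}/h\le\pi/8$. So $|\vartheta(\omega)-\vartheta(\kappa_i)|\ge\pi/8$, and hence
$|\ln(\kappa_i/\omega)|\ge\pi h/16\ge h/6$.

(b) At $\zeta=\pm\ii\kappa_i$ we have $A(-\zeta)=-A(\zeta)$, so
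\[ \Pi'(\zeta)=A(\zeta)\Big(\frac{A'}A(\zeta)+\frac{A'}A(-\zeta)\Big)=A(\zeta)\sum_\alpha\frac{2\alpha}{\alpha^2+\kappa_i^2}=\frac{2A(\zeta)}{\mu_i}. \]
The formula is now the partial fraction expansion of $U/\Pi$.

(c) Apply (b) to $U(w)=A(w)-A(-w)$ at $w=\omega$, where $A(-\omega)=0$.
\end{proof}

For $a\in\R^N$ let
\[ S_a(x):=\sum_{i=1}^N\frac{a_i\mu_i}{x-p_i},\qquad P_a(x):=S_a(x)\prod_{i=1}^N(x-p_i). \]
The map $a\mapsto P_a$ is a linear isomorphism onto the real polynomials of degree less than $N$. If $a\in[1,2]^N$, then $P_a$
has a root between any two consecutive $p_i$, so all its roots are negative. For such $a$ and $\omega\in\cC$, define
\[ H(x):=\prod_{\omega'\in\cC}(x+\omega'^2)^2,\qquad F_a:=H\,P_a^M,\qquad
F_a^\omega(x):=F_a(x)\Big(\frac{x-\omega^2}{x+\omega^2}\Big)^2 . \]
These are real rooted polynomials of degree at most $L/h+2+MN<n$. The roots of $F_a$ are negative, and the largest root of
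$F_a^\omega$ is $\omega^2\le1$. Since $M$ is even, for real $x\ne\pm\omega^2$ we have
\begin{equation}\label{eq:phi}
F^\omega_a(x)=H(x)\Big(\frac{P_a(x)}{\phi(x)}\Big)^M,\qquad\text{where}\quad
\phi(x):=\Big|\frac{x+\omega^2}{x-\omega^2}\Big|^{2/M}.
\end{equation}

To turn $F=F_a$ or $F=F_a^\omega$ into a valid input, let
\[ f(\xi):=\frac{(1+\xi)^n}{F(2)}\,F\Big(\frac{2\xi}{1+\xi}\Big). \]
This polynomial is monic of degree $n$. Its roots are $-1$ and the numbers $t/(2-t)\in(-1,1]$ with $F(t)=0$. After one query for
$F(2)$, each query to $f$ can be answered with at most one query to $F$. We will therefore think of the algorithm as querying $F$,
at distinct points, with one extra query.

A correct output for $F_a$ is less than $\e$. For $F_a^\omega$ the largest root of $f$ is $\xi_\omega:=\omega^2/(2-\omega^2)$,
which exceeds $\e$ by the choice of $L'$. If one output is correct for two candidates, then their values $\xi_\omega$ have ratio less
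than $2$, and so do their values $\omega^2$. Such candidates number at most $\ln2/(2h)+1\le1/(2h)$. We record this as follows.
\begin{equation}\label{eq:outputs}
\parbox{0.85\linewidth}{An output that is correct for $F_a$ is correct for no candidate. Any output is correct for at most a
fraction $\min\{1,1/L'\}$ of the candidates.}
\end{equation}

\subsection{Analysis}

\begin{definition}
Let $X\subset\R$ be finite and $\omega\in\cC$. For $x\in X$ put $u_x:=\frac12\ln|x|-\ln\omega$, with $u_0=-\infty$ and
$G(-\infty)=0$. We say that $\omega$ is \emph{hidden from} $X$ if
\[ \text{(i)}\ \ \#\{x\in X:|u_x|\le s\}\le\beta s\ \text{ for all }s\ge0,\qquad\qquad \text{(ii)}\ \ \sum_{x\in X}G(u_x)\le\tau . \]
\end{definition}

Condition (i) implies $|u_x|\ge1/\beta\ge h$, and in particular $|x|\ne\omega^2$, for every $x\in X$.

\begin{lemma}\label{lem:hidden}
The fraction of candidates that are not hidden from $X$ is at most $\frac{|X|}{L'}\big(\frac{\pi^2}\tau+\frac{14}\beta\big)$.
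\end{lemma}
\begin{proof}
We use the covering argument of the Hardy--Littlewood maximal inequality. For each $\omega$ violating (i), take an interval
$[\ln\omega-s,\ln\omega+s]$ that contains $k>\beta s$ of the numbers $\frac12\ln|x|$, counted with multiplicity. Choose a disjoint
subfamily whose threefold dilations cover all these intervals. The dilation of such an interval contains $\ln\omega'$ for at most
$6s/h+1\le7k/(\beta h)$ candidates $\omega'$. So at most $7|X|/(\beta h)$ candidates violate (i).

Fix $x$. As $\omega$ ranges over the candidates satisfying (i), the numbers $u_x$ lie in a progression of step $h$ and have
$|u_x|\ge h$. So their values $G(u_x)$ add up to at most $\frac1h\int G=\pi^2/(2h)$. Hence at most $\pi^2|X|/(2h\tau)$ of these
candidates violate (ii). Divide by $|\cC|\ge L'/(2h)$.
\end{proof}

Next we assign two lattice points to each query. Where queries are crowded, the assigned points are pushed toward $\omega$.

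\begin{lemma}\label{lem:assign}
Suppose that $|X|\le R$ and that (i) holds. Then there is a set $\mathcal B$ of $2|X|$ lattice points, not containing $\omega$, such
that for all $y>0$,
\[ \prod_{x\in X}\frac{y^2+|x|}{(\omega+\sqrt{|x|})^2}\ \prod_{b\in\mathcal B}\frac{\omega+b}{|\ii y+b|}\le e^{34}. \]
\end{lemma}
\begin{proof}
List the positive numbers $u_x$, each twice, as $s_1\le s_2\le\cdots$, and let $s_j':=\min\{s_j,R\}$. By (i) and $j\le2R$, we have
$s_j'\ge j/(2\beta)$. Define
\[ \sigma_j:=h\Big\lfloor\Big(1-\frac1\beta\Big)\frac{s_j'}h\Big\rfloor+jh . \]
These are strictly increasing positive multiples of $h$. Since $h\le jh\le s_j'/\beta$, they satisfy
$(1-1/\beta)s_j'\le\sigma_j\le s_j'$. Put the points $\omega e^{\sigma_j}$ in $\mathcal B$. Treat the negative $u_x$ in the same way,
using $|u_x|$ and the points $\omega e^{-\sigma_j}$.

Let $\psi(v):=\ln|\ii y+\omega e^v|-\ln(\omega+\omega e^v)$. The logarithm of the product in the lemma is the sum of the differences
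$\psi(\pm s_j)-\psi(\pm\sigma_j)$ over both lists. We have
\[ \psi'(v)=\frac{\omega^2e^{2v}}{y^2+\omega^2e^{2v}}-\frac{e^v}{1+e^v}\in[-e^v,\,e^{-v}] . \]
So for either sign, the $j$th difference is at most
\[ \int_{\sigma_j}^{s_j}e^{-v}\,dv\le\frac{s_j'}\beta e^{-s_j'/2}+e^{-R}\le\frac2\beta e^{-j/(8\beta)}+e^{-R}, \]
where we used $se^{-s/4}\le2$. Each list therefore contributes at most $16+2Re^{-R}\le17$.
\end{proof}

We can now show that multiplying $P_a$ by $\phi$ at the query points requires only a small change in $a$. For $\omega\in\cC$ and a
large absolute constant $C$, let
\[ v_i:=\ln\frac{\kappa_i}\omega,\qquad \eta_i:=\frac{Ce^\tau}{h^2M}\,e^{-|v_i|},\qquad \eta:=\sum_i\eta_i . \]
These numbers do not depend on the queries. By Lemma~\ref{lem:nodes}(a), $\eta=O(e^\tau/(h^3M))=O(1/\ln m)$.

\begin{lemma}[Main Technical Lemma]\label{lem:main}
If $|X|\le R$ and $\omega$ is hidden from $X$, then there is a real $N\times N$ matrix $T$ such that
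\[ P_{Ta}(x)=\phi(x)P_a(x)\quad\text{for all }a\in\R^N,\ x\in X,\qquad\text{and}\qquad
\sum_l|(T-I)_{il}|\le\eta_i\quad\text{for all }i. \]
\end{lemma}
\begin{proof}
Write $\lambda=\omega^2$.

\emph{Step 1: $\phi$ is a Cauchy integral.} Take the principal branches
$\phi_{\rm in}(t)=\big(\frac{\lambda+t}{\lambda-t}\big)^{2/M}$ on $|t|<\lambda$ and
$\phi_{\rm out}(t)=\big(\frac{t+\lambda}{t-\lambda}\big)^{2/M}$ on $|t|>\lambda$. They agree with $\phi$ on the real line, and
$\phi_{\rm out}(\infty)=1$. Their singularities at $t=\lambda$ are integrable, since $M\ge4$. Cauchy's formula, applied on both
sides of the circle $|t|=\lambda$, gives
\begin{equation}\label{eq:cauchy}
\phi(x)=1+\int_{|t|=\lambda}\frac{d\nu(t)}{x-t}\quad(|x|\ne\lambda),\qquad
d\nu:=\frac{\phi_{\rm out}(t)-\phi_{\rm in}(t)}{2\pi\ii}\,dt .
\end{equation}
At $t=\lambda e^{\ii\theta}$ the two bases are $\pm\ii\cot(\theta/2)$, so
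$|\phi_{\rm out}-\phi_{\rm in}|=2\sin(\pi/M)|\cot(\theta/2)|^{2/M}$. Hence $\nu$ has total variation $O(\lambda/M)$.

\emph{Step 2: replacing a pole on the circle by the poles $p_i$.} Let $|t|=\lambda$, and write $t=w^2$ with $\operatorname{Re}w\ge0$.
With $\mathcal B$ from Lemma~\ref{lem:assign}, put
\[ Z(t):=\prod_{x\in X}(t-x),\qquad E(w):=(w+\omega)\prod_{b\in\mathcal B}(w+b). \]
Then $E$ divides $A$. For $x\in X$, the polynomial $U(w)=w\,\frac{Z(w^2)}{x-w^2}\,\frac{A(w)}{E(w)}$ has degree $2N-2$. If $x$ is not
one of the $p_i$, Lemma~\ref{lem:nodes}(b) applied to $U$ reads
\begin{equation}\label{eq:sweep}
\frac1{x-t}=\sum_i\frac{\mu_iB_i(t)}{x-p_i},\qquad
B_i(t):=\frac{\Pi(w)}{2A(w)}\sum_{\zeta=\pm\ii\kappa_i}\frac{Z(p_i)\,E(w)}{Z(t)\,E(\zeta)}\cdot\frac\zeta{w(w-\zeta)} .
\end{equation}
The coefficients $B_i(t)$ do not depend on $x$. To bound them, note that $|\Pi(w)|\le2|A(w)|$, that $|w+b|\le\omega+b$, and that
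\[ |Z(p_i)|\le\prod_{x\in X}(\kappa_i^2+|x|),\qquad
|Z(t)|\ge\prod_{x\in X}\big|\omega^2-|x|\big|=\prod_{x\in X}\big(\omega+\sqrt{|x|}\big)^2e^{-G(u_x)} . \]
So Lemma~\ref{lem:assign} and condition (ii) give
\[ \Big|\frac{Z(p_i)E(w)}{Z(t)E(\zeta)}\Big|\le e^{34+\tau}\,\frac{2\omega}{|\zeta+\omega|}. \]
Finally, $|\zeta+\omega|\ge\max\{\omega,\kappa_i\}$ and $|w-\zeta|\ge|\omega-\kappa_i|\ge\frac h7\max\{\omega,\kappa_i\}$. Therefore
\begin{equation}\label{eq:Bi}
|B_i(t)|=O\Big(\frac{e^\tau}h\cdot\frac{\kappa_i}{\max\{\omega,\kappa_i\}^2}\Big)=O\Big(\frac{e^\tau}{h\omega}\,e^{-|v_i|}\Big).
\end{equation}

\emph{Step 3: the matrix.} Define $T$ by
\[ (Ta)_i:=\phi(p_i)\,a_i+\operatorname{Re}\int B_i(t)\,S_a(t)\,d\nu(t). \]
Let $x\in X$ be different from all the $p_i$. Partial fractions give
\[ \frac{S_a(x)}{x-t}=\frac{S_a(t)}{x-t}+\sum_i\frac{a_i\mu_i}{(x-p_i)(p_i-t)} . \]
Integrate this against $\nu$, and use \eqref{eq:cauchy} at $x$ and at each $p_i$. We get
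\[ \phi(x)S_a(x)=\sum_i\frac{\phi(p_i)a_i\mu_i}{x-p_i}+\int\frac{S_a(t)}{x-t}\,d\nu(t). \]
Substituting \eqref{eq:sweep} and taking real parts shows that the right side is $S_{Ta}(x)$. If instead $x=p_i$, then $Z(p_i)=0$, so
$B_i=0$ and $(Ta)_i=\phi(x)a_i$. This is the required identity, because $P_a(p_i)$ is a fixed multiple of $a_i$.

It remains to bound the rows. We have $\phi(p_i)=(\tanh|v_i|)^{2/M}$ and $|v_i|\ge h/6$, so
\[ |1-\phi(p_i)|\le\frac2M(\coth|v_i|-1)=\frac{2e^{-|v_i|}}{M\sinh|v_i|}\le\frac{12}{hM}\,e^{-|v_i|}. \]
On the circle, $|t-p_l|\ge|\omega^2-\kappa_l^2|\ge\frac h7(\omega^2+\kappa_l^2)$. By Lemma~\ref{lem:nodes}(c),
$\sum_l\mu_l/|t-p_l|\le7/(2h\omega)$. With \eqref{eq:Bi} and Step~1, the integral contributes
\[ O\Big(\frac{e^\tau}{h\omega}e^{-|v_i|}\cdot\frac1{h\omega}\cdot\frac{\omega^2}M\Big)=O\Big(\frac{e^\tau}{h^2M}e^{-|v_i|}\Big) \]
to the $i$th absolute row sum.
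\end{proof}

The matrix $T$ depends on the queries, which in turn depend on $a$. The following change of variables allows for this. A
\emph{procedure} chooses $k\le N$ linearly independent linear functionals on $\R^N$, one at a time, each as a Borel function of the
values of the earlier ones. For $y\in\R^k$, let $\Lambda_y$ be the $k\times N$ matrix of the functionals chosen when the values are $y$.
On input $a$ the procedure sees the unique vector $y=y(a)$ with $\Lambda_ya=y$.

\begin{lemma}\label{lem:transport}
Consider two procedures, with matrices $\Lambda_y,\Lambda'_y$ and value vectors $y(a),y'(a)$. Let $D,D'\subseteq\R^N$ and
$Y\subseteq\R^k$ be Borel, and let $c>0$. Suppose that for every $y\in Y$ there is a matrix $T$ with $\Lambda'_yT=\Lambda_y$,
$TD\subseteq D'$ and $|\det T|\ge c$. Then
\[ \vol\{a\in D':y'(a)\in Y\}\ge c\,\vol\{a\in D:y(a)\in Y\}. \]
\end{lemma}
\begin{proof}
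For a $j\times N$ matrix $\Lambda$ of rank $j$, let
$J(D,\Lambda,y):=\vol_{N-j}(D\cap\Lambda^{-1}y)/\sqrt{\det\Lambda\Lambda^{\mathsf T}}$. If $\ell$ is a further independent row, Fubini's
theorem in the affine space $\Lambda^{-1}y$ gives
\begin{equation}\label{eq:fubini}
J(D,\Lambda,y)=\int_\R J\big(D,(\Lambda;\ell),(y,s)\big)\,ds .
\end{equation}
Apply this $k$ times to the set $\{a\in D:y(a)\in Y\}$, each time with the row that the procedure chooses next. Since
$\Lambda_y^{-1}y=\{a:y(a)=y\}$, we obtain
\[ \vol\{a\in D:y(a)\in Y\}=\int_YJ(D,\Lambda_y,y)\,dy, \]
and likewise for the second procedure. Next, $J(TD,\Lambda T^{-1},y)=|\det T|\,J(D,\Lambda,y)$. This is clear for $j=N$, and follows for
smaller $j$ from \eqref{eq:fubini}. Hence $J(D',\Lambda'_y,y)\ge c\,J(D,\Lambda_y,y)$ for every $y\in Y$.
\end{proof}

\paragraph{Putting it together.}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
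Consider an algorithm with success probability $p$ and at most $k_0$ expected queries on every input. First fix its random bits and a
candidate $\omega$. Let $X(a)$ be its set of queries to $F_a$. Let $\mathcal E_\omega$ be the set of $a\in[1,2]^N$ such that
$|X(a)|\le R$, the candidate $\omega$ is hidden from $X(a)$, and the output on $F_a$ is not in $[\xi_\omega,\xi_\omega+\e]$. We claim that
\begin{equation}\label{eq:err}
\vol\{a\in[1,2]^N:\text{the algorithm errs on }F_a^\omega\}\ge\vol\mathcal E_\omega-5\eta .
\end{equation}

Fix $k\le R$ and define two procedures. When the algorithm queries $x$, the first uses the functional $a\mapsto P_a(x)$, and the second
uses $a\mapsto P_a(x)/\phi(x)$, where we set $\phi(\pm\omega^2):=1$. Both answer the query with $H(x)$ times the $M$th power of the value.
If the algorithm stops before $k$ queries, both continue with the same arbitrary new points. The first procedure simulates the run on
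$F_a$. By \eqref{eq:phi}, the second simulates the run on $F_a^\omega$ as long as $\pm\omega^2$ are not queried.

Let $Y$ consist of the value vectors along which the algorithm makes exactly $k$ queries, $\omega$ is hidden from them, and the output is
not in $[\xi_\omega,\xi_\omega+\e]$. Let $D:=\prod_i[1+2\eta_i,\,2-2\eta_i]$ and $D':=[1,2]^N$. For $y\in Y$, the matrix $T$ of
Lemma~\ref{lem:main} satisfies $\Lambda'_yT=\Lambda_y$ and $TD\subseteq D'$. The matrix $T-I$ is the sum of its rows, so it has trace norm at
most $\eta$. The absolute values of its eigenvalues therefore add up to at most $\eta$, and $|\det T|\ge1-\eta$. Apply
Lemma~\ref{lem:transport} and sum over $k$. The left side of \eqref{eq:err} is at least $(1-\eta)\vol(\mathcal E_\omega\cap D)$. Since
$\vol D\ge1-4\eta$, this proves \eqref{eq:err}.

Now average over the random bits and a uniformly random $\omega\in\cC$, with $a$ uniform in $[1,2]^N$. The left side of \eqref{eq:err}
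averages to at most $1-p$. The bound of Lemma~\ref{lem:hidden} exceeds $1$ when $|X|>R$, so it also covers the condition $|X(a)|\le R$.
We have $\mathbb E|X(a)|\le k_0+1$. By \eqref{eq:outputs}, the output on $F_a$ lies in $[\xi_\omega,\xi_\omega+\e]$ with probability at most
$(1-p)\min\{1,1/L'\}$. Therefore
\[ 1-p\ \ge\ 1-\frac{k_0+1}{L'}\Big(\frac{\pi^2}\tau+\frac{14}\beta\Big)-(1-p)\min\Big\{1,\frac1{L'}\Big\}-O\Big(\frac1{\ln m}\Big). \]
The theorem follows, since $\frac{\pi^2}\tau+\frac{14}\beta=\frac{\pi^2}{\ln m}\big(1+O(\frac{\ln\ln m}{\ln m})\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound is Theorem~\ref{thm:upper} together with interpolation. For the lower bound, take $m_0$ large. If $m\ge m_0$,
Theorem~\ref{thm:lower} with $p=2/3$ gives $\Qc_{2/3}=\Omega(L\ln m)$.

If $m<m_0$, we need to show $\Qc_{2/3}=\Omega(n)$. When $n\ge m_0$, the error $e^{-n/m_0}$ lies in $(\e,1/2]$, and the previous case applied
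to this larger error gives $\Omega(n)$. When $n<m_0$, note that no output is correct for both $(x-1)^n$ and $(x+1)^n$. So the algorithm must
make a query with probability at least $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Theorem~\ref{thm:analysis} bounds $\Qc$ from above, as $\delta$ is arbitrary. Running that algorithm with probability $p$, and otherwise making
no query, gives $\Qc_p\le p\,\Qc$. Theorem~\ref{thm:lower} gives the lower bounds, because $L'=L-O(1)\to\infty$ and $\Qc\ge\Qc_1$.
\end{proof}

\begin{remark}
Some freedom in the coefficients is necessary for any such lower bound. If $f$ is promised to have integer coefficients, then its value at one
sufficiently large integer determines it.
\end{remark}

\subsection{Very small errors}

When $L$ is much larger than $n$, there is room to put each root at its own scale. Real rootedness then follows from a classical dominant term
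argument.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Suppose that a correct deterministic algorithm makes at most $k<n$ queries. Let $\delta:=(n-k)/n$ and $\rho:=(\delta/100)^4$. For $t\in\R^n$, with
$t_0:=1$, define
\[ f_t(x):=\sum_{j=0}^nt_j\,\rho^{j(j+1)/2}x^{n-j}. \]
Assume that $\delta/500\le|t_j|\le4/\delta$ for all $j$. On the circle $|x|=\rho^{j+1/2}$, the ratio of the $l$th term to the $j$th has modulus
$|t_l/t_j|\rho^{(l-j)^2/2}$. These ratios, for $l\ne j$, add up to at most $3\sqrt\rho\cdot2000/\delta^2<1$. By Rouch\'e's theorem, $f_t$ has exactly
one root between any two consecutive circles, $0\le j\le n$. So all its roots are real and lie in $[-1,1]$. Moreover, $f_t(\rho^{j+1/2})$ has the sign
of $t_j$.

Run the algorithm on $f_{\mathbf 1}$. Its roots are negative, so the output is less than $\e$. The vectors $u\in\R^n$ such that $f_{\mathbf 1-u}$ agrees
with $f_{\mathbf 1}$ at all the queries form a subspace of dimension at least $\delta n$. The orthogonal projection onto this subspace has trace at least
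$\delta n$, so some diagonal entry, say the $i$th, is at least $\delta$. Dividing the $i$th column by this entry gives a vector $u$ in the subspace with
$u_i=1$ and $\|u\|_2^2\le1/\delta$.

Let $t=\mathbf 1-su$ with $s\in[2,3]$. Then $t_i\le-1$ and $|t_j|\le4/\delta$ for all $j$. If $u_j\le1/6$, then $t_j\ge1/2$. There are at most $36/\delta$
other indices, and each has $|t_j|<\delta/500$ only on an interval of values of $s$ of length at most $12\delta/500$. These intervals cannot cover $[2,3]$.
So for some $s$ the polynomial $f_t$ is a valid input, gives the same answers as $f_{\mathbf 1}$, and has a root larger than $\rho^{i+1/2}\ge\rho^{n+1/2}$.

Correctness now forces $\e>\rho^{n+1/2}$. Hence $L<(4n+2)\ln(100/\delta)\le6n\ln(100/\delta)$, that is, $\delta<100e^{-L/(6n)}$.
\end{proof}

\begin{thebibliography}{BGKS23}

\bibitem[AOSS18]{AOSS18}
Nima Anari, Shayan Oveis Gharan, Amin Saberi, and Nikhil Srivastava, \emph{Approximating the largest root and applications to interlacing
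families}, Proceedings of SODA, 2018. arXiv:1704.03892.

\bibitem[BGKS23]{BGKS23}
Jess Banks, Jorge Garza-Vargas, Archit Kulkarni, and Nikhil Srivastava, \emph{Pseudospectral shattering, the sign function, and diagonalization
in nearly matrix multiplication time}, Foundations of Computational Mathematics \textbf{23} (2023). arXiv:1912.08805.

\bibitem[BT17]{BT17}
Bernhard Beckermann and Alex Townsend, \emph{On the singular values of matrices with displacement structure}, SIAM Journal on Matrix Analysis
and Applications \textbf{38} (2017), 1227--1248.

\bibitem[Lev96]{Lev96}
B.~Ya. Levin, \emph{Lectures on entire functions}, American Mathematical Society, 1996.

\bibitem[LV16]{LV16}
Anand Louis and Santosh~S. Vempala, \emph{Accelerated Newton iteration: roots of black box polynomials and matrix eigenvalues}, Proceedings of
FOCS, 2016. arXiv:1511.03186.

\bibitem[New64]{New64}
Donald~J. Newman, \emph{Rational approximation to $|x|$}, Michigan Mathematical Journal \textbf{11} (1964), 11--14.

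\bibitem[Pan18]{Pan18}
Victor~Y. Pan, \emph{Polynomial root-finding and algebraic eigenvalue problem}, arXiv:1805.12042.

\bibitem[Pan23]{Pan23}
Victor~Y. Pan, \emph{Good news for polynomial root-finding}, arXiv:2301.11268.

\bibitem[Sha24]{Sha24}
Rikhav Shah, \emph{Fast Hermitian diagonalization with nearly optimal precision}, arXiv:2408.09880.

\end{thebibliography}
\end{document}
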